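\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\FF{\mathbb{F}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cE{\mathcal{E}}
\newcommand\fo{\mathfrak{o}}
\newcommand\fm{\mathfrak{m}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{con}{Conjecture}
\theoremstyle{definition}
\newtheorem*{notat}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Cubic hypersurfaces and homogeneous spaces]{Rational points on cubic hypersurfaces\\ and fibrations into homogeneous spaces}
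\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the generic hypersurface of degree $d\geq 3$, of any dimension. We show that $X$ has no zero-cycle of degree one over the function field of any family of homogeneous spaces of connected linear groups with a rational base. We also construct a field of cohomological dimension at most two over which there are anisotropic diagonal forms of every degree $d\geq3$ in arbitrarily many variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X\subset\PP^{n-1}$ be a cubic hypersurface defined over $\QQ$. Bonolis, Browning, Glas and Wang \cite{BBGW} have recently proved that $X(\QQ)\neq\emptyset$ whenever $n\geq 10$. This supersedes the bound $n\geq14$ of Heath-Brown \cite{HB}, as well as Browning's bound $n\geq13$ for hypersurfaces that split off a form \cite{Br}. In fewer variables the central problem is the following conjecture, recorded in \cite{Br} in a version that also allows singularities.

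\begin{con}
Non-singular cubic hypersurfaces $X\subset\PP^{n-1}$ over $\QQ$ satisfy the Hasse principle when $n\geq5$.
\end{con}

Three methods have been brought to bear on it. The circle method settles the case $n\geq9$, by work of Hooley \cite{Ho}. Descent on curves of genus one was used by Swinnerton-Dyer \cite{SD} to treat diagonal forms, assuming the finiteness of Tate--Shafarevich groups; see \cite{CTSk} for recent work on hypotheses of this kind. The third method rests on class field theory. One finds a variety $Y$ that maps to $X$, and that is fibred over a rational base into quadrics, Severi--Brauer varieties or other homogeneous spaces of linear groups. Local--global principles for the fibres are then transported to $Y$. In this spirit, Colliot-Th\'el\`ene and Salberger \cite{CTSa} handled cubic hypersurfaces with three conjugate singular points, in every dimension at least two.

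The third method is now very effective for zero-cycles, thanks to the fibration theorem of Harpaz and Wittenberg \cite{HW}. For that purpose one does not even need a map from $Y$ to $X$, but only a correspondence of degree prime to $3$. Since a hypersurface of large dimension contains a great many geometrically rational subvarieties, one might hope that a suitable $Y$ always exists once $n$ is large enough. We will show that it does not.

Let $d\geq3$ and $n\geq2$, and let $k_0$ be a subfield of $\CC$. By the \emph{generic hypersurface} of degree $d$ in $\PP^{n-1}$ we mean the one whose coefficients are independent indeterminates. The \emph{generic diagonal hypersurface} is
\begin{equation}\label{eq:diag}
t_1X_1^d+\cdots+t_nX_n^d=0,
\end{equation}
for indeterminates $t_1,\dots,t_n$. In either case $k$ denotes the field generated over $k_0$ by the coefficients. Our main result is as follows.

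\begin{theorem}\label{t:main}
Let $X/k$ be the generic hypersurface, or the generic diagonal hypersurface, of degree $d\geq3$ in $\PP^{n-1}$. Let $Y\to B$ be a dominant morphism of integral $k$-varieties. Suppose that $B$ has a non-singular $k$-point, and that the generic fibre is birational to a homogeneous space of a connected linear algebraic group over $k(B)$. Then $X$ has no zero-cycle of degree one over $k(Y)$.

More precisely, the degree of each closed point of $X_{k(Y)}$ is divisible by every odd prime factor of $d$, and is even if $4\mid d$.
\end{theorem}

When $d=3$ there is thus no rational map $Y\dashrightarrow X$ over $k$, nor any to $\Sym^mX$ with $3\nmid m$. Hence no single fibration of this type, constructed uniformly in the coefficients, can prove the Conjecture for any value of $n$.

Both the degree and the genericity matter. A quadric is itself a homogeneous space. Moreover, $X_1^3+aX_2^3+bX_3^3+abX_4^3$ is a restriction of the reduced norm of the cyclic algebra $(a,b)$ of degree $3$, and it has a zero over every field that splits this algebra.

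The usual way to see that \eqref{eq:diag} is insoluble is to compare the valuations of its terms. The following consequence shows that Theorem \ref{t:main} lies beyond such arguments.

\begin{cor}
For every $n\geq4$ there is a finitely generated field $K/\CC$, and a diagonal cubic form in $n$ variables over $K$, with the following properties. The form has a non-trivial zero over the strict henselisation of $K$ at every valuation trivial on $\CC$. It has no non-trivial zero over any extension of $K$ of degree prime to $3$.
\end{cor}

Our method also shows that the solubility of cubic forms in many variables is not a formal consequence of the vanishing of Galois cohomology that holds over totally imaginary number fields.

\begin{theorem}\label{t:cd}
There is a field $K$ containing $k_\infty=\QQ(t_1,t_2,\dots)$ such that
\begin{enumerate}
\item[(i)] $H^1(E,G)=1$ for every finite extension $E/K$ and every semisimple simply connected group $G$ over $E$;
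\item[(ii)] $K$ has cohomological dimension at most $2$;
\item[(iii)] every homogeneous space of a connected linear group over $k_\infty$ has a $K$-point; and
\item[(iv)] for every $d\geq3$ and $n\geq2$, the hypersurface \eqref{eq:diag} has no zero-cycle of degree one over $K$.
\end{enumerate}
\end{theorem}

The closest earlier work is that of Colliot-Th\'el\`ene and Madore \cite{CTM}, who found cubic surfaces with no zero-cycle of degree one over a field of cohomological dimension one. Colliot-Th\'el\`ene \cite{CT05} extended this to hypersurfaces of prime degree $p$ in $\PP^p$. These results allow arbitrary towers of fibrations, but they are confined to $n=d+1$. Merkurjev \cite{Me91} constructed fields of cohomological dimension two with anisotropic \emph{quadratic} forms in arbitrarily many variables, and the field in Theorem~\ref{t:cd} is built by a tower of function fields modelled on his. He detects anisotropy through the index of the Clifford algebra.

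We use instead the value of a Hilbert series at a root of unity, which is introduced in \S\ref{s:hilb}. In \S\ref{s:fermat} we prove that this value is an algebraic integer for equivariant modules on a Fermat hypersurface. In \S\ref{s:hom} we reduce sheaves over the function field of a homogeneous space to such modules, and the theorems are deduced in \S\ref{s:proof}.

Several of the underlying ideas come from elsewhere. Esnault, Levine and Wittenberg \cite{ELW} use Euler characteristics of sheaves to study the index of a variety. Karpenko and Merkurjev \cite{KM} use the $K$-theory of gerbes to obstruct rational maps. The character appearing in Lemma \ref{l:fermat} is familiar as the supertrace of an equivariant matrix factorisation, as in Polishchuk and Vaintrob \cite{PV}.

We should be clear about what is not achieved. We prove no new case of the Conjecture. Nor does Theorem \ref{t:main} cover arbitrary towers of fibrations, so we do not decide whether cubic forms in many variables can be anisotropic over a field of cohomological dimension one.

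\begin{notat}
All fields have characteristic zero. Throughout, $q\geq3$ is a power of a prime $p$, and $\zeta\in\CC$ is a primitive $q$th root of unity. We put $\lambda=1-\zeta$, so that $p$ is a unit times $\lambda^{\varphi(q)}$ in $\ZZ[\zeta]$. A homogeneous space of $G$ is a non-empty $G$-variety on whose geometric points $G$ acts transitively; no condition is placed on the stabilisers. We write $G_0(W)$ and $G_0^G(W)$ for the Grothendieck groups of coherent sheaves and of $G$-equivariant coherent sheaves on $W$.
\end{notat}

\section{Hilbert series at a root of unity}\label{s:hilb}

Let $X\subset\PP^{n-1}$ be a closed subscheme over a field $K$. For a coherent sheaf $\cF$ on $X$, put
$$
H_\cF(T):=\sum_{m\geq0}\chi(X,\cF(m))\,T^m .
$$
This is a rational function belonging to $\ZZ[T,(1-T)^{-1}]$, and so it may be evaluated at $\zeta$. It is additive in exact sequences and depends only on the Hilbert polynomial of $\cF$. We will say that $X$ is \emph{$q$-integral over $K$} if
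$$
H_\cF(\zeta)\in\ZZ[\zeta]
$$
for every coherent sheaf $\cF$ on $X$.

Suppose that $\cF$ is associated to a finitely generated graded module $M$, with Hilbert series $H_M(T)=\sum_m(\dim M_m)T^m$. Then $H_M-H_\cF\in\ZZ[T,T^{-1}]$, whence
\begin{equation}\label{eq:module}
H_M(\zeta)\equiv H_\cF(\zeta)\pmod{\ZZ[\zeta]}.
\end{equation}

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item[(i)] If $X$ is $q$-integral over $K$, then $p$ divides the degree of every closed point of $X$.
\item[(ii)] If $X$ is $q$-integral over an extension of $K$, then it is $q$-integral over $K$.
\item[(iii)] If $X$ is $q$-integral over each member of a directed family of fields, then it is $q$-integral over their union.
\end{enumerate}
\end{lemma}

\begin{proof}
The structure sheaf $\cF$ of a closed point of degree $m$ has $H_\cF(\zeta)=m/\lambda$. This lies in $\ZZ[\zeta]$ only if $p\mid m$, which gives (i). Hilbert polynomials are unchanged by field extension, which gives (ii). For (iii) we note in addition that a coherent sheaf over the union is defined over some member of the family.
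\end{proof}

\section{Equivariant modules on Fermat hypersurfaces}\label{s:fermat}

We begin with a divisibility property of characters. This is the only place where the assumption $q\geq3$ is needed.

\begin{lemma}\label{l:char}
Let $\Gamma$ be a finite group and let $(x_1,\dots,x_n):\Gamma\to\mu_q^n$ be a surjective homomorphism. Let $z\in\Gamma$ be a central element of order $q$, with $x_i(z)=\zeta$ for all $i$. Suppose that $\psi$ is a virtual character of $\Gamma$ that vanishes on $\ker x_i$ for each $i$. Then
$$
\psi(z)\in\lambda^n\ZZ[\zeta].
$$
\end{lemma}

\begin{proof}
The linear characters $x_1,\dots,x_n$ generate a group $D\cong(\ZZ/q\ZZ)^n$, which permutes the irreducible characters of $\Gamma$ by multiplication. Let
$$
N_i:=1+x_i+\cdots+x_i^{q-1}.
$$
As a function on $\Gamma$ this vanishes outside $\ker x_i$, and so $N_i\psi=0$. The group of virtual characters is the direct sum of the $\ZZ[D]$-modules spanned by the orbits of $D$. Each component of $\psi$ is therefore killed by every $N_i$, and we may assume that only one orbit occurs. Thus
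$$
\psi=u\rho,\qquad u\in\ZZ[A],\qquad A:=D/D_\rho,
$$
where $\rho$ is irreducible with stabiliser $D_\rho$, and $N_iu=0$ for all $i$.

Let $a$ be the dimension of the $\FF_p$-vector space $A^{q/p}$ of $(q/p)$th powers in $A$. We will show that
\begin{equation}\label{eq:two}
\psi(z)\in\lambda^a\rho(1)\ZZ[\zeta],\qquad p^{n-a}\mid\rho(1)^2 .
\end{equation}
This will suffice, since the second relation shows that the $\lambda$-adic valuation of $\rho(1)$ is at least $\varphi(q)(n-a)/2\geq n-a$.

The images of the $x_i^{q/p}$ span $A^{q/p}$, and after relabelling we may suppose that the first $a$ of them form a basis. The homomorphism $(\ZZ/q\ZZ)^a\to A$ defined by $x_1,\dots,x_a$ then has no element of order $p$ in its kernel, and so is injective. Hence $\ZZ[A]$ is a free module over
$$
\bigotimes_{i=1}^a\ZZ[x_i]/(x_i^q-1).
$$
In the $i$th factor the kernel of $N_i$ is the ideal $(1-x_i)$, which is a direct summand as a $\ZZ$-module. The common kernel of $N_1,\dots,N_a$ on the tensor product is therefore the tensor product of these ideals. It follows that
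$$
u\in(1-x_1)\cdots(1-x_a)\ZZ[A].
$$
Since $z$ is central of order $q$, the value $\rho(z)$ is $\rho(1)$ times a power of $\zeta$. Evaluating at $z$ gives the first part of \eqref{eq:two}.

For the second part, note that $A$ is a product of $n$ cyclic groups, of which $a$ have order $q$ and the rest have order dividing $q/p$. Hence $p^{n-a}$ divides $\#D_\rho$. Let $\Gamma_0$ be the common kernel of the elements of $D_\rho$, a normal subgroup of index $\#D_\rho$. Since $x\rho=\rho$ for all $x\in D_\rho$, the character $\rho$ vanishes outside $\Gamma_0$. Thus
$$
\frac1{\#\Gamma_0}\sum_{g\in\Gamma_0}|\rho(g)|^2=\#D_\rho .
$$
By Clifford's theorem the restriction of $\rho$ to $\Gamma_0$ is $m(\sigma_1+\cdots+\sigma_r)$, for distinct irreducible characters $\sigma_j$ of equal degree. Hence $\#D_\rho=m^2r$ and $\rho(1)=mr\sigma_1(1)$. We conclude that $\#D_\rho$ divides $\rho(1)^2$, as required.
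\end{proof}

We now apply this to modules over $S=\CC[Y_1,\dots,Y_n]$. It is essential that the group in the next result is not required to act faithfully on $S$.

\begin{lemma}\label{l:fermat}
Let $q\mid d$. Let a finite group $\Gamma$ act on $S$ by $gY_i=x_i(g)Y_i$, where $(x_1,\dots,x_n):\Gamma\to\mu_q^n$ is surjective. Let $M$ be a finitely generated graded $\Gamma$-equivariant $S$-module that is annihilated by $Y_1^d+\cdots+Y_n^d$. Then $H_M(\zeta)\in\ZZ[\zeta]$.
\end{lemma}

\begin{proof}
Let $\Gamma'=\Gamma\times\langle z\rangle$, where $z$ has order $q$ and acts as $\zeta^m$ on the parts of $S$ and $M$ of degree $m$. We extend each $x_i$ to $\Gamma'$ by setting $x_i(z)=\zeta$. By complete reducibility, the minimal graded free resolution
$$
0\to S\otimes V_n\to\cdots\to S\otimes V_0\to M\to0
$$
may be chosen $\Gamma'$-equivariantly. Here $V_j=\Tor_j^S(M,\CC)$ is a finite-dimensional graded representation of $\Gamma'$, on which $z$ again acts through the grading. Consider the virtual character
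$$
\psi(g):=\sum_{j=0}^n(-1)^j\Tr(g\mid V_j).
$$
The resolution gives $(1-T)^nH_M(T)=\sum_j(-1)^jH_{V_j}(T)$, so that
\begin{equation}\label{eq:psi}
\psi(z)=\lambda^nH_M(\zeta).
\end{equation}

Suppose that $g\in\Gamma'$ has $x_i(g)=1$. Let $\fm\subset S$ be the maximal ideal of the point with $Y_i=1$ and all other coordinates zero. Then $g$ preserves $\fm$ and acts trivially on $S/\fm=\CC$. The Fermat form does not vanish at this point, whence $M_\fm=0$. Thus the complex $S_\fm\otimes V_\bullet$ is a bounded exact complex of free modules, and it remains exact modulo $\fm$. We obtain an exact complex of representations of $\langle g\rangle$ with terms $V_j$. Hence $\psi(g)=0$. The result now follows from Lemma \ref{l:char} and \eqref{eq:psi}.
\end{proof}

\section{Sheaves over homogeneous spaces}\label{s:hom}

We will need two facts about linear algebraic groups. A connected linear group is called \emph{quasi-trivial} if its reductive quotient has simply connected derived group, and its largest torus quotient is a product of Weil restrictions of $\mathbb{G}_m$. Every connected linear group is a quotient of a quasi-trivial one \cite[\S3]{CT08}. The first fact is due to Merkurjev.

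\begin{lemma}\label{l:merk}
Let a quasi-trivial group $G$ act on a quasi-projective variety $W$. Then the forgetful map $G_0^G(W)\to G_0(W)$ is surjective.
\end{lemma}

\begin{proof}
It is proved in \cite{Me97} (see also \cite{Me05}) that this map is surjective whenever $G$ is reductive and $\mathrm{Pic}(G_E)=0$ for all finite extensions $E$ of the ground field. Quasi-trivial reductive groups have this property.

In general, write $G=U\rtimes R$, with $U$ unipotent and $R$ reductive. We have $G_0^R(W)=G_0^G(W\times G/R)$. The lower central series of $U$ exhibits $W\times G/R\to W$ as a tower of equivariant torsors under vector bundles. Hence $G_0^G(W)\to G_0^R(W)$ is an isomorphism, by Thomason's homotopy invariance theorem \cite[Theorem~4.1]{Th}, and we are reduced to the reductive case.
\end{proof}

The second fact is a form of a theorem of Springer.

\begin{lemma}\label{l:springer}
Let $Z$ be a homogeneous space of a linear group $G$ over a field $F$. For every sufficiently large finite Galois extension $L/F$, there is a point $y\in Z(L)$ and a finite subgroup
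$$
\Gamma\subset G(L)\rtimes\Gal(L/F)
$$
that fixes $y$ and maps onto $\Gal(L/F)$.
\end{lemma}

\begin{proof}
Choose $y\in Z(\overline F)$, with stabiliser $H\subset G_{\overline F}$. Let $\cE$ be the stabiliser of $y$ in $G(\overline F)\rtimes\Gal(\overline F/F)$, where $G(\overline F)$ has the discrete topology. Then $\cE$ is an extension of $\Gal(\overline F/F)$ by $H(\overline F)$, representing the class of $Z$ in non-abelian $H^2$. By \cite[Theorem~3.4]{Sp}, every such class over a perfect field comes from a finite subgroup of $H$. In other words, $\cE$ contains a subgroup $\cE_0$ that is a topological extension of $\Gal(\overline F/F)$ by a finite group.

Since $\cE_0$ is compact, only finitely many elements of $G(\overline F)$ occur as its first coordinates. Let $L$ be any finite Galois extension over which these elements and $y$ are defined. We may take $\Gamma$ to be the image of $\cE_0$ in $G(L)\rtimes\Gal(L/F)$.
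\end{proof}

For the rest of this section let
$$
F=\CC((t_1))\cdots((t_s)),\qquad s\geq n.
$$
This field has a henselian valuation $v$ with residue field $\CC$ and value group $\ZZ^s$, ordered so that $0<v(t_1)<\cdots<v(t_s)$. The valuation extends uniquely to any finite Galois extension of $F$. The residue field remains $\CC$, and the Galois group acts trivially on it.

\begin{lemma}\label{l:key}
Let $q\mid d$. Let $X\subset\PP^{n-1}_F$ be defined by the form
$$
f=t_1X_1^d+\cdots+t_nX_n^d+f_1(X_1,\dots,X_n),
$$
where every non-zero coefficient of $f_1$ has valuation exceeding $v(t_n)$. Let $Z$ be a homogeneous space of a connected linear group $G$ over $F$. Then $X$ is $q$-integral over $F(Z)$.
\end{lemma}

\begin{proof}
We may assume that $G$ is quasi-trivial. Let it act on $X\times Z$ through the second factor. Every coherent sheaf on $X_{F(Z)}$ extends to $X\times Z$. By Lemma \ref{l:merk} and additivity, it therefore suffices to treat the generic fibre of a $G$-equivariant coherent sheaf $\cG$ on $X\times Z$. Since $G$ acts transitively, all the fibres of $\cG$ over $Z$ have the same Hilbert polynomial.

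Choose $L$, $y$ and $\Gamma$ as in Lemma \ref{l:springer}, with $L$ large enough to contain $d$th roots $\tau_i$ of $t_i$ for $1\leq i\leq n$. As $\Gamma$ fixes $y$, it acts semilinearly on the fibre $\cG_y$. It therefore acts semilinearly on
$$
M:=\bigoplus_{m\geq0}H^0(X_L,\cG_y(m)),
$$
which is a finitely generated graded $L[X_1,\dots,X_n]$-module annihilated by $f$. Here $\Gamma$ acts on $L$ through $\Gal(L/F)$, and it fixes each $X_i$. In view of \eqref{eq:module}, our task is to show that $H_M(\zeta)\in\ZZ[\zeta]$.

Let $\fo$ be the valuation ring of $L$, with maximal ideal $\fm$, and put $Y_i=\tau_iX_i$. Then
$$
gY_i=x_i(g)Y_i,\qquad x_i(g):=g(\tau_i)/\tau_i,
$$
for $g\in\Gamma$. The map $(x_1,\dots,x_n):\Gamma\to\mu_d^n$ is surjective, by Kummer theory. A product of $d$ of the $\tau_i$ has valuation at most $v(t_n)$. Our hypothesis on $f_1$ thus implies that $f\in\fo[Y_1,\dots,Y_n]$, and that
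$$
f\equiv Y_1^d+\cdots+Y_n^d\pmod\fm .
$$

Choose a finite $\Gamma$-stable set of homogeneous generators of $M$, and let $\mathcal M$ be the $\fo[Y_1,\dots,Y_n]$-submodule that they generate. Then $\mathcal M$ is $\Gamma$-stable. Each graded piece $\mathcal M_m$ is finitely generated and torsion-free over the valuation ring $\fo$, and hence is free, of rank $\dim_LM_m$. It follows that $\mathcal M/\fm\mathcal M$ has the same Hilbert series as $M$.

This quotient is a finitely generated graded $\CC[Y_1,\dots,Y_n]$-module annihilated by the Fermat form, and $\Gamma$ acts on it $\CC$-linearly. We complete the proof by applying Lemma~\ref{l:fermat} to the preimage of $\mu_q^n$ in $\Gamma$.
\end{proof}

\section{Hypersurfaces with no zero-cycle of degree one}\label{s:proof}

\subsection{Proof of Theorem \ref{t:main}}

Let $p$ be an odd prime factor of $d$ and put $q=p$, or else suppose that $4\mid d$ and put $p=2$ and $q=4$. At least one such choice is available, since $d\geq3$.

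Label the coefficients of $X$ as $t_1,\dots,t_N$, in such a way that $t_i$ is the coefficient of $X_i^d$ for $i\leq n$. This embeds $k$ in $\CC((t_1))\cdots((t_N))$. Put $s=N+\dim B$. The completed local ring of $B$ at a non-singular $k$-point is isomorphic to $k[[t_{N+1},\dots,t_s]]$. We therefore obtain an embedding
$$
k(B)\subset F=\CC((t_1))\cdots((t_s))
$$
under which $X$ takes the shape required in Lemma \ref{l:key}.

Let $Z$ be the homogeneous space over $k(B)$ that is birational to the generic fibre of $Y$. It is geometrically integral, and so $k(Y)=k(B)(Z)$ embeds in $F(Z)$. By Lemmas~\ref{l:key} and \ref{l:basic}(ii), the hypersurface $X$ is $q$-integral over $k(Y)$. Lemma \ref{l:basic}(i) now shows that all its closed points have degree divisible by $p$. \qed

\subsection{Proof of the Corollary}

Let $k=\CC(t_1,\dots,t_n)$. Let $Y$ be the product of the Severi--Brauer surfaces of the cyclic algebras $(t_i,t_j)$ of degree $3$, for $i<j$, and put $K=k(Y)$. By Theorem \ref{t:main}, the form $\sum t_iX_i^3$ has no non-trivial zero over any extension of $K$ of degree prime to $3$.

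Let $w$ be a valuation of $K$ trivial on $\CC$, with value group $\Lambda$. Suppose that $w(t_i)\notin3\Lambda$. Then $w$ is totally ramified in $K(\sqrt[3]{t_i})$, and the value of any non-zero norm from this field lies in $\ZZ w(t_i)+3\Lambda$. Every $t_j$ is such a norm, since $(t_i,t_j)$ splits over $K$. Hence the $w(t_j)$ always span a subspace of $\Lambda/3\Lambda$ of dimension at most one.

As $n\geq4$, there exist $i\neq j$ with $w(t_i/t_j)\in3\Lambda$. By Hensel's lemma $t_i/t_j$ is a cube in the strict henselisation, and this produces the required zero. \qed

\subsection{Proof of Theorem \ref{t:cd}}

Call an extension of $k_\infty$ \emph{admissible} if the hypersurface \eqref{eq:diag} is $q$-integral over it, for all $n\geq2$, all $d\geq3$ and all prime powers $q\geq3$ dividing $d$. By Lemma \ref{l:basic}, admissible fields satisfy (iv), and directed unions of admissible fields are admissible.

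Let $Z$ be a homogeneous space of a connected linear group over $k_\infty$. For all large $s$ it is defined over $\QQ(t_1,\dots,t_s)$, together with the group and its action. Lemmas \ref{l:key} and \ref{l:basic} show that $k_\infty(Z)$ is admissible. A finite product of homogeneous spaces is again a homogeneous space. On choosing one $Z$ from each isomorphism class, and taking the directed union of the function fields of the finite products, we obtain an admissible field $K_0$ that satisfies (iii).

Next, let $E$ be admissible and let $Z$ be a torsor under a semisimple simply connected group $G$ over $E$. We claim that $E(Z)$ is admissible. Indeed, let $X$ be one of the hypersurfaces \eqref{eq:diag}. By descent, the $G$-equivariant coherent sheaves on $X\times Z$ are the pull-backs of coherent sheaves on $X$. Lemma \ref{l:merk} therefore shows that
$$
G_0(X_E)\to G_0(X_{E(Z)})
$$
is surjective, which proves the claim.

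A finite product of such torsors is again a torsor under a semisimple simply connected group. Given an admissible field $K_j$, we may therefore construct as before an admissible extension $K_{j+1}$ over which all such torsors defined over $K_j$ have a point. Put $K=\bigcup_jK_j$. This field is admissible and contains $K_0$, so it satisfies (iii) and (iv).

Any torsor under a semisimple simply connected group over $K$ is defined over some $K_j$, and hence is trivial. If $E/K$ is finite and $G$ is semisimple and simply connected over $E$, then so is its Weil restriction to $K$. Thus
$$
H^1(E,G)=H^1(K,R_{E/K}G)=1,
$$
which is (i).

Taking $G=\SL_1(A)$, we see that the reduced norm of every central simple algebra $A$ over every finite extension of $K$ is surjective. By the theorem of Merkurjev and Suslin \cite[Chapter~II, \S4.5]{Se}, this property of a perfect field is equivalent to its having cohomological dimension at most $2$. This establishes (ii) and completes the proof. \qed

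\end{document}
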